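\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bW}{\mathbf W}
\def\Irr{{\rm Irr}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ad{{\rm Ad}}
\def\SL{{\rm SL}}
\def\Fr{{\rm Frob}}
\def\ad{{\rm ad}}
\def\ab{{\rm ab}}
\def\der{{\rm der}}
\def\ssc{{\rm sc}}
\def\cusp{{\rm cusp}}
\def\bdd{{\rm bdd}}

\begin{document}

\title[Reduction of the local Langlands correspondence]{On the reduction of the local
Langlands correspondence to discrete series and to supercuspidal representations}
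\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a quasi-split reductive $p$-adic group. We prove that a local Langlands
correspondence for discrete series representations, which has the usual functorial
properties and predicts the zeros of the Plancherel measure correctly, extends to a
bijection between all irreducible $G$-representations and all enhanced Langlands
parameters. There is an analogous theorem which starts from supercuspidal
representations. The main step is to show that the 2-cocycles on the two sides can always
be matched.

For arbitrary reductive $p$-adic groups we show that every injective tempered
correspondence which lifts that of Fargues and Scholze extends to all irreducible
representations.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a finite extension of $\Q_p$ and let $G$ be the group of $F$-points of a
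connected reductive $F$-group. The refined local Langlands correspondence (LLC) is a
conjectural bijection from the set $\Irr(G)$ of irreducible smooth representations to the
set $\Phi^e(G)$ of relevant enhanced Langlands parameters. Constructions of it begin with
a smaller class of representations, so one would like to know how small that class may be.

Aubert, Baum, Plymen and Solleveld \cite[Theorem 4.2]{ABPS1} proved that an injective
correspondence for tempered representations extends to $\Irr(G)$, provided that it
commutes with unramified twists, enhancements included. The Langlands classification of
parameters by Silberger and Zink \cite{SiZi} gives an extension once tempered
correspondences are known for all Levi subgroups. It was proposed in \cite[\S 5]{ABPS1}
that the discrete series of the Levi subgroups should suffice, and in \cite{ABPS2} that
their supercuspidal representations should suffice.

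Both proposals meet the same obstacle. The representations that come from a representation
$\sigma$ of a Levi subgroup $M$ are governed by a 2-cocycle of the stabilizer of $\sigma$
in $W(M) = N_G(M)/M$. The enhanced parameters are governed by a second 2-cocycle, of quite
different origin. Their equality is a hypothesis in the comparison theorem of Aubert and
Xu \cite[Theorem 3.1.32]{AuXu}, and it is still a separate input in the recent reduction
to depth zero by Mishra \cite{Mis}. It has been verified for particular families, for
instance by Reeder \cite{Ree} in the unramified principal series and by Solleveld and Xu
\cite{SoXu} for non-singular representations of depth zero. Abe and Ohara \cite{AbOh}
treat the related cocycle of a supercuspidal block, in the non-singular case. The equality
also underlies Kaletha's conjecture for disconnected groups \cite{Kal2}.

We remove this obstacle for all quasi-split groups. We call a correspondence for discrete
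series, or for supercuspidal representations, \emph{functorial} if it satisfies
(A1)--(A3) of Section \ref{sec:comp}. These are standard desiderata about twists,
products and homomorphisms that induce an isomorphism of adjoint groups. They mention no
cocycle and no representation outside the given class. In Theorem \ref{thm:cocycle} we
deduce from them that the two cocycles are cohomologous, after a renormalization inside
the orbits of $M_\ad$. No renormalization is needed when $G \to G_\ad$ is surjective.
This leads to our main results.
\\[2mm]
\textbf{Theorem \ref{thm:disc}.} \emph{Let $G$ be quasi-split. A functorial
correspondence for essentially square-integrable representations which predicts the zeros
of the $\mu$-functions correctly extends to a bijection $\Irr(G) \to \Phi^e(G)$, under
which the R-groups and their 2-cocycles agree. The condition on the $\mu$-functions is
necessary.}
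\\[2mm]
\textbf{Theorem \ref{thm:cusp}.} \emph{Let $G$ be quasi-split. A functorial
correspondence for supercuspidal representations which predicts the zeros and poles of the
$\mu$-functions correctly extends to a bijection $\Irr(G) \to \Phi^e(G)$, which respects
cuspidal supports, temperedness and discreteness.}
\\[2mm]
The equality of the R-groups is a conjecture of Arthur \cite{Art1}, extended to
non-tempered representations in \cite[Conjecture 5.2]{ABPS1}; see \cite{BaGo,Cho} for
earlier results. Under our hypotheses that part is not hard. The new point is the
comparison of the cocycles. Its proof rests on the observation that $W(M)$ acts on every
simple factor of $M$ through a subgroup of $S_3$. For one factor the cocycles are
therefore determined by commutators, and those can be read off from restrictions to
auxiliary \emph{connected} groups. The link between such commutators and restriction goes
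back to \cite{GeKn}, see also \cite{AdPr}. The passage to simple factors resembles the
reduction theorems for the McKay conjecture.

For groups that are not quasi-split we prove less, but we do weaken the hypothesis of
\cite[Theorem 4.2]{ABPS1}. The following holds over any non-archimedean local field.
\\[2mm]
\textbf{Theorem \ref{thm:temp}.} \emph{An injective tempered correspondence for $G$
extends to an injection $\Irr(G) \to \Phi^e(G)$ if its underlying Langlands parameters
commute with generic unramified twists. This is automatic if it lifts the
Fargues--Scholze correspondence.}
\\[2mm]
Like the result of \cite{ABPS1}, all these theorems take a partial correspondence as
input. The first two need it for the Levi subgroups of $G$ and for auxiliary groups with
the same simple factors. We do not prove them for non-quasi-split groups. We also do not
address endoscopic character identities, which should single out a normalization of the
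enhancements.

\section{Analytic R-groups and their 2-cocycles}
\label{sec:an}

Until Section \ref{sec:temp}, $F$ is a finite extension of $\Q_p$ with residue field of
order $q$, absolute Galois group $\Gamma$ and Weil group $\bW_F$. All reductive
$F$-groups are connected, quasi-split and equipped with an $F$-pinning. We denote them by
letters like $\mc H$, and we write $H = \mc H(F)$, $H_\ad = \mc H_\ad(F)$ and so on. The
dual group is $\check H$, and ${}^L H = \check H \rtimes \bW_F$. We write $\Irr_2(H)$ and
$\Irr_\cusp(H)$ for the sets of irreducible essentially square-integrable, respectively
supercuspidal, representations.

Every element of $X(H) := H^1(\bW_F, Z(\check H))$ determines a character of $H$
\cite[\S 10.2]{Bor}. If $\mc H_\der$ is simply connected, then $H/H_\der = H_\ab$ by
Kneser's theorem, and $X(H)$ is the group of all smooth characters of this quotient.

Let a finite group $W$ act on $\mc H$ by pinned automorphisms. Then $X(H) \rtimes W$ acts
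on representations by $(x,w) \cdot \pi = x \otimes (\pi \circ w^{-1})$, without changing
the underlying space. Let $\pi$ be irreducible, with stabilizer $B$. For $b \in B$ choose
an isomorphism $T_b : b \cdot \pi \to \pi$, with $T_1 = 1$. Then
\[
T_a T_b = c(a,b) T_{ab} \qquad (a,b \in B)
\]
for a 2-cocycle $c$. We call its class $c_\pi \in H^2(B,\C^\times)$ the
\emph{obstruction class} of $\pi$. We use the same symbol for its restrictions and for
representing cocycles, and we write $\C[B,c]$ for the twisted group algebra.

Now let $P$ be a standard parabolic subgroup of $G$, with standard Levi factor $M$. Let
$\Delta_M$ be the set of absolute simple roots of $\mc M$ and let $A_M$ be the split part
of its centre. We identify $W(M)$ with the group of $\Gamma$-fixed elements of the
absolute Weyl group that stabilize $\Delta_M$. The Tits lift $n_w \in G$ of $w \in W(M)$
preserves the pinning of $\mc M$ \cite[9.3.5]{Spr}. Thus $w \mapsto \Ad(n_w)$ is an action
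of $W(M)$ on $\mc M$ by pinned automorphisms. The letter $\alpha$ will denote a reduced
root of $(G,A_M)$. It determines a Levi subgroup $M_\alpha \supset M$ and a Harish-Chandra
function $\mu_\alpha$.

\begin{lem}\label{lem:S3}
The stabilizer in $W(M)$ of an $F$-simple factor of $\mc M_\ssc$ acts on that factor
through a group which embeds in $S_3$.
\end{lem}
\begin{proof}
Let $O$ be this group. Intersect the Dynkin diagram of the factor with a connected
component $\Delta'$ of the diagram of $\mc G$ that meets it, and call the result $\Theta$.
Since $O$ commutes with $\Gamma$, it acts faithfully on $\Theta$. The stabilizer of
$\Delta'$ in $\Gamma$ permutes the components of $\Theta$ transitively. If $\Theta$ is
connected or has at most three nodes, we are done.

Otherwise $\Delta'$ has type $A_n$ or $E_6$, and $\Theta$ consists of two copies of $A_k$
with $k \geq 2$, exchanged by the involution of $\Delta'$. The automorphisms of $\Theta$
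that commute with this involution form a group of order four. It suffices to show that
the element $f$ which reverses both copies does not come from the Weyl group. In type
$A_n$ no permutation of the coordinates reverses a chain of $k \geq 2$ simple roots. In
type $E_6$ we have $\Theta = \{\beta_1,\beta_3,\beta_5,\beta_6\}$ in Bourbaki's numbering,
and $v = (\beta_1 - \beta_3 + \beta_5 - \beta_6)/3$ is a weight. The Weyl group fixes $v$
modulo the root lattice, whereas $f(v) - v = -2v$ is not in the root lattice.
\end{proof}

\begin{lem}\label{lem:Tits}
Let $\sigma \in \Irr(M)$ have stabilizer $W_\sigma$ in $W(M)$. The obstruction to
extending $\sigma$ to the preimage of $W_\sigma$ in $N_G(M)$ is
$c_\sigma \in H^2(W_\sigma,\C^\times)$.
\end{lem}
\begin{proof}
Let $\lambda_\alpha$ be the sum of the coroots of the absolute roots that restrict to
positive multiples of $\alpha$. It is fixed by $\Gamma$ and by the absolute Weyl group of
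$\mc M$, so $t_\alpha = \lambda_\alpha(-1) \in Z(M)$. We have $t_{-\alpha} = t_\alpha$ and
$w(t_\alpha) = t_{w\alpha}$. By \cite[Lemma 2.1.A]{LaSh}, $n_v n_w = t(v,w) n_{vw}$ with
\[
t(v,w) = \prod_{\alpha > 0,\; v^{-1}\alpha < 0,\; (vw)^{-1}\alpha > 0} t_\alpha .
\]
Let $\omega$ be the central character of $\sigma$. The projective extension
$m n_w \mapsto \sigma(m) T_w$ has cocycle $c_\sigma(v,w) \, \omega(t(v,w))^{-1}$. Put
$g_\alpha = 1$ if $\omega(t_\alpha) = 1$ and $g_\alpha = \sqrt{-1}$ otherwise. Then
$g_\alpha$ is invariant under $W_\sigma$ and under $\alpha \mapsto -\alpha$. For
$g(w) = \prod_{\alpha > 0, w^{-1}\alpha < 0} g_\alpha$ we sort the roots by the signs of
$(\alpha, v^{-1}\alpha, (vw)^{-1}\alpha)$. In $g(v) g(w) g(vw)^{-1}$ only the patterns
$(+,-,+)$ and $(-,+,-)$ survive, so this expression equals $\omega(t(v,w))$. Hence
$\omega \circ t$ is a coboundary.
\end{proof}

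Let $\nu \mapsto \chi_\nu$ be the usual isomorphism from
$\mf a_M^* = X^*(A_M) \otimes \R$ to the group of positive unramified characters of $M$.
Every $\sigma \in \Irr_2(M)$ is uniquely of the form $\sigma_0 \otimes \chi_\nu$ with
$\sigma_0$ unitary. Let $L \supset M$ be the Levi subgroup whose roots are the $\alpha$
with $\langle \alpha^\vee, \nu \rangle = 0$. Then $W_\sigma \subset N_L(M)/M$. We put
\[
\Sigma_\sigma = \{ \alpha : \langle \alpha^\vee,\nu \rangle = 0 ,\;
\mu_\alpha(\sigma_0) = 0 \} .
\]
This is a root system whose Weyl group lies in $W_\sigma$. The \emph{analytic R-group}
$\mf R_\sigma$ is the stabilizer in $W_\sigma$ of its positive roots. So $\mf R_\sigma$ is
the Knapp--Stein R-group of $\sigma_0$ in $L$, as in the proof of
\cite[Theorem 1.6]{ABPS1}. Let $\Irr_{M,\sigma}(G)$ be the set of Langlands quotients
attached to the irreducible summands of $I_{P \cap L}^L(\sigma)$. We recall the following
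from \cite{Sil}, \cite[\S 2]{Art3} and \cite[Theorems 1.2 and 1.6]{ABPS1}.

\begin{thm}\label{thm:an} \
\enuma{
\item $\Irr(G)$ is the disjoint union of the sets $\Irr_{M,\sigma}(G)$, where $M$ runs
through the Levi subgroups up to conjugacy and $\sigma$ through $\Irr_2(M)/W(M)$. The
members of $\Irr_{M,\sigma}(G)$ are tempered if and only if $\sigma$ is unitary, and
essentially square-integrable if and only if $M = G$.
\item The intertwining operators give an isomorphism
$\C[\mf R_\sigma,c_\sigma] \cong \End_L(I_{P \cap L}^L(\sigma))$, and hence a bijection
$\Irr \, \C[\mf R_\sigma,c_\sigma] \to \Irr_{M,\sigma}(G)$.
}
\end{thm}

In \cite[\S 2]{Art3} the cocycle in part (b) is identified with the obstruction to
extending $\sigma$ inside the normalizer of $M$. We rewrote it with Lemma \ref{lem:Tits}.

\section{Geometric R-groups and their 2-cocycles}
\label{sec:geo}

For a Langlands parameter $\phi : \bW_F \times \SL_2(\C) \to {}^L H$ we put
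\[
\cS_\phi = \cS_\phi^H = \pi_0 \big( Z_{\check H}(\phi) / Z(\check H)^\Gamma \big) .
\]
As $H$ is quasi-split, $\Phi^e(H)$ is the set of $\check H$-classes of pairs $(\phi,\rho)$
with $\rho \in \Irr(\cS_\phi)$. Let $\Phi^e_2(H)$ be the subset where $\phi$ is discrete,
that is, where $Z_{\check H}(\phi)/Z(\check H)^\Gamma$ is finite. Let
$\Phi^e_\cusp(H) \subset \Phi^e_2(H)$ be the set of cuspidal enhanced parameters of
\cite{AMS1}. For discrete $\phi$ we regard $\cS_\phi$ as a subgroup of $\check H_\ad$.

If $W$ acts on $\mc H$ by pinned automorphisms, then it acts dually on ${}^L H$, and
$X(H) \rtimes W$ acts on $\Phi^e(H)$. For discrete $\phi$ let $\tilde\cS_\phi$ be the
stabilizer in $\check H_\ad \rtimes W$ of the composite of $\phi$ with
${}^L H \to \check H_\ad \rtimes \bW_F$. It is a finite group. For
$(s,w) \in \tilde\cS_\phi$ and a lift $\dot s \in \check H$ of $s$ there is a unique
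$z \in Z^1(\bW_F,Z(\check H))$ with $z \cdot \Ad(\dot s)(w\phi) = \phi$. Its class does
not depend on $\dot s$, and
\[
p : \tilde\cS_\phi \to X(H) \rtimes W, \qquad (s,w) \mapsto ([z],w)
\]
is a homomorphism. The kernel of $p$ is $\cS_\phi$ and its image is the stabilizer of the
class of $\phi$. For $\tilde b \in \tilde\cS_\phi$ we have
$p(\tilde b) \cdot (\phi,\rho) = (\phi, \tilde b \cdot \rho)$, where
$(\tilde b \cdot \rho)(s) = \rho(\tilde b^{-1} s \tilde b)$.

Let $B$ be the stabilizer of $(\phi,\rho)$ in $X(H) \rtimes W$. By Clifford theory $\rho$
extends to a projective representation $U$ of $p^{-1}(B)$ with
\[
U_{\tilde a} U_{\tilde b} = c \big( p(\tilde a),p(\tilde b) \big) U_{\tilde a \tilde b} ,
\]
for a normalized 2-cocycle $c$ of $B$. Its class $c_{\phi,\rho} \in H^2(B,\C^\times)$ is
the \emph{obstruction class} of $(\phi,\rho)$.

We call an $F$-homomorphism $f : \mc H' \to \mc H$ \emph{admissible} if its kernel is
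central, its image contains $\mc H_\der$ and it respects the pinnings. It induces maps
${}^L f : {}^L H \to {}^L H'$ and $f^* : X(H) \to X(H')$, and it identifies
$\check H_\ad$ with $\check H'_\ad$. If $\phi$ is discrete, so is
$\phi' = {}^L f \circ \phi$. When $f$ is $W$-equivariant we have
$\tilde\cS_{\phi'} = \tilde\cS_\phi$, and the map $p$ for $\phi'$ is $p$ followed by
$f^* \rtimes \mathrm{id}$. In particular
\begin{equation}\label{eq:S}
\cS_{\phi'} = p^{-1}(\ker f^*) .
\end{equation}

Return to the Levi subgroup $M$ of $G$, and let $(\phi,\rho) \in \Phi^e_2(M)$. Let
$W_\phi$ and $W_{\phi,\rho}$ be the stabilizers in $W(M)$ of the classes of $\phi$ and
$(\phi,\rho)$. Put $\check A = Z(\check M)^{\Gamma,\circ}$. Let $\check{\mf n}_\alpha$ be
the sum of the weight spaces of $\check A$ in $\mathrm{Lie}(\check G)$ for the positive
multiples of $\alpha^\vee$, and put
\[
\Sigma_\phi = \{ \alpha : \text{the image of } \phi \text{ fixes a nonzero vector in }
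\check{\mf n}_\alpha \} .
\]
Let $\mf R_\phi$ be the stabilizer in $W_\phi$ of the positive elements of $\Sigma_\phi$.
The \emph{geometric R-group} is $\mf R_{\phi,\rho} = \mf R_\phi \cap W_{\phi,\rho}$. Part
(a) of the next lemma shows that this agrees with \cite[Definition 5.1]{ABPS1}. We write
$\Irr(\cS^G_\phi,\rho)$ for the set of irreducible representations of $\cS_\phi^G$ that
contain $\rho$.

\begin{lem}\label{lem:geo} \
\enuma{
\item $\cS_\phi^G \cong p^{-1}(\mf R_\phi)$, an extension of $\mf R_\phi$ by $\cS_\phi^M$.
\item The reflections in the elements of $\Sigma_\phi$ lie in $W_{\phi,\rho}$.
\item There is a bijection
$\Irr \, \C[\mf R_{\phi,\rho},c_{\phi,\rho}] \to \Irr(\cS_\phi^G,\rho)$.
\item $\Phi^e(G)$ is the disjoint union of the sets
$\{\phi\} \times \Irr(\cS_\phi^G,\rho)$, where $M$ runs through the Levi subgroups up to
conjugacy and $(\phi,\rho)$ through $\Phi^e_2(M)/W(M)$.
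}
\end{lem}
\begin{proof}
(a) Put $S = Z_{\check G}(\phi)$ and $N = N_S(\check A)$. Since
$Z_S(\check A) = Z_{\check M}(\phi)$ has identity component $\check A$, the torus
$\check A$ is maximal in $S^\circ$. The rays spanned by the roots of $S^\circ$ are those
of the $\alpha^\vee$ with $\alpha \in \Sigma_\phi$.

The Tits lifts $\check n_w \in \check G^\Gamma$ of $W(M)$ act on $\check M$ by the dual
pinned automorphisms, so they multiply up to $Z(\check M)^\Gamma$. Every element of $N$
has the form $m \check n_w$ with $m \in \check M$ and $w \in W_\phi$. Hence
$m \check n_w \mapsto (m,w)$ induces an isomorphism
$N / Z(\check M)^\Gamma \to p^{-1}(W_\phi)$.

Let $N^+ \subset N$ be the preimage of $\mf R_\phi$. By the conjugacy of Borel pairs
$S = S^\circ N^+$ and $S^\circ \cap N^+ = \check A$. As
$Z(\check M)^\Gamma = \check A \, Z(\check G)^\Gamma$ \cite[Lemma 1.1]{Art4}, we get
$\cS_\phi^G = N^+ / Z(\check M)^\Gamma$.\\
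(b) These reflections have representatives $n \in N \cap S^\circ$. The commutator of $n$
with an element of $Z_{\check M}(\phi)$ lies in
$S^\circ \cap Z_{\check M}(\phi) = \check A$. So $n$ acts trivially on $\cS_\phi^M$.\\
(c) By (a) and Clifford theory, send $\xi$ to the representation induced from
$U \otimes \xi^*$ on $p^{-1}(\mf R_{\phi,\rho})$. Here $\xi^*$ is the contragredient
projective representation.\\
(d) The minimal Levi subgroups of ${}^L G$ that contain the image of a parameter are
conjugate under its centralizer \cite[Proposition 3.6]{Bor}. So the parameter determines
$M$, and $\phi$ up to $W(M)$. An irreducible representation of $\cS_\phi^G$ lies over a
unique $\mf R_\phi$-orbit in $\Irr(\cS_\phi^M)$, which by (b) is a $W_\phi$-orbit.
\end{proof}

\section{Comparison of the 2-cocycles}
\label{sec:comp}

Let $\mc C$ be the class of pinned quasi-split groups $\mc H$ such that every $F$-simple
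factor of $\mc H_\ad$ occurs in the adjoint group of a Levi subgroup of $\mc G$. Fix
$\flat \in \{2,\cusp\}$. A \emph{functorial correspondence} of type $\flat$ is a family of
bijections
\[
LL_H : \Irr_\flat(H) \to \Phi^e_\flat(H) \qquad (\mc H \in \mc C)
\]
with the following properties.
\begin{enumerate}
\item[(A1)] $LL_H$ is $X(H)$-equivariant and matches unitary representations with bounded
parameters. Moreover $LL_{H_1 \times H_2} = LL_{H_1} \times LL_{H_2}$.
\item[(A2)] Let $f : \mc H' \to \mc H$ be admissible, let $LL_H(\pi) = (\phi,\rho)$ and
put $\phi' = {}^L f \circ \phi$. Then $LL_{H'}$ maps the set of irreducible constituents
of $\pi \circ f$ onto the set of $(\phi',\rho')$ such that $\rho'$ contains $\rho$.
\item[(A3)] Let $\pi'$ be such a constituent, with $LL_{H'}(\pi') = (\phi',\rho')$. Let
$t \in H$ act on $H'$ through $H_\ad = H'_\ad$. Then
$LL_{H'}(t \cdot \pi') = (\phi',\rho' \otimes \kappa_t)$, where $\kappa_t(s) = p(s)(t)$.
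\end{enumerate}
Condition (A1) refines desiderata from \cite[\S 10.3]{Bor}. Conditions (A2) and (A3) are
contained in \cite[Conjecture 2]{Sol1}, and (A3) is the usual rule for a change of
Whittaker datum \cite{Kal1}. The sign convention in (A3) is immaterial, because dualizing
all enhancements inverts $\kappa_t$ and preserves (A1) and (A2).

From now on a functorial correspondence is given. By (A1) and (A2), $LL_H$ is
$X(H) \rtimes W$-equivariant for every pinned action of a finite group $W$. Thus $c_\pi$
and $c_{LL_H(\pi)}$ live on the same group.

We need two preparations. The first is essentially due to Bogomolov \cite{Bog}.

\begin{lem}\label{lem:Bog}
Let $X$ be an abelian normal subgroup of a finite group $B$, such that $B/X$ has cyclic
Sylow subgroups. Let $\delta$ be a $\C^\times$-valued 2-cocycle of $B$ with
$\delta(b,x) = \delta(x,b)$ for all commuting $b \in B$, $x \in X$. Then $\delta$ is a
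coboundary.
\end{lem}
\begin{proof}
Restriction to a subgroup of index prime to $\ell$ is injective on $\ell$-primary parts.
So we may assume that $B/X$ is cyclic, generated by the image of $b$. Let $\tilde B$ be
the central extension of $B$ by $\C^\times$ defined by $\delta$. The preimage $\tilde X$
of $X$ is abelian. The commutators $[\tilde b,y]$ with $y \in \tilde X$ form a subgroup of
$\tilde X$, which by assumption meets $\C^\times$ trivially. Hence the identity character
of $\C^\times$ extends to a $\tilde b$-invariant character of $\tilde X$. As $B/X$ is
cyclic, this extends to $\tilde B$ and splits the extension.
\end{proof}

\begin{lem}\label{lem:torus}
Let $\mc T$ be an $F$-torus with an automorphism $o$ of finite order $m$, and let $x$ be
an $o$-invariant smooth character of $T$ of finite order. There exist an $F$-torus
$\mc T_1$, an automorphism $o_1$ with $o_1^m = 1$ and a homomorphism
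$g : \mc T_1 \to \mc T$ such that $g o_1 = o g$ and $g(T_1) = \ker x$.
\end{lem}
\begin{proof}
Put $\Lambda = X^*(\mc T)$. By Tate duality \cite[\S II.5.8]{Ser}, $H^2(\Gamma,\Lambda)$
is functorially the group of smooth characters of $T$ of finite order. Choose a finite
quotient $\bar\Gamma$ of $\Gamma$, through which the action on $\Lambda$ factors, such
that $x$ comes from $H^2(\bar\Gamma,\Lambda) \cong \mathrm{Ext}^1_{\bar\Gamma}(I,\Lambda)$.
Here $I$ is the augmentation ideal of $\Z[\bar\Gamma]$. This gives an extension of
lattices $0 \to \Lambda \to \Lambda_0 \to I \to 0$. Its connecting map sends the canonical
generator of the cyclic group $H^1(\Gamma,I) = H^1(\bar\Gamma,I)$ to $x^{\pm 1}$. So the
kernel of $H^2(\Gamma,\Lambda) \to H^2(\Gamma,\Lambda_0)$ is $\langle x \rangle$.

Let $g_0 : \mc T_0 \to \mc T$ be the surjection of tori dual to $\Lambda \to \Lambda_0$.
The group $g_0(T_0)$ is open of finite index in $T$ and has annihilator
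$\langle x \rangle$, so it equals $\ker x$. Take $\mc T_1 = \mc T_0^{\Z/m\Z}$, let $o_1$
be the shift and put $g((t_k)_k) = \prod_k o^k(g_0(t_k))$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\mc H \in \mc C$ have simply connected derived group. Let a finite group $O$ with
cyclic Sylow subgroups act on it by pinned automorphisms. If $LL_H(\pi) = (\phi,\rho)$,
then $c_\pi = c_{\phi,\rho}$ on the stabilizer $B$ of $\pi$ in $X(H) \rtimes O$.
\end{prop}
\begin{proof}
The group $X = B \cap X(H)$ is finite, because its elements are trivial on the subgroup
$Z(H) H_\der$ of finite index. Let $x \in X$ commute with $b = (y,o) \in B$, so that
$o(x) = x$. By Lemma \ref{lem:Bog} it suffices to prove the equality of
\[
\epsilon = c_\pi(b,x) / c_\pi(x,b) \qquad \text{and} \qquad
\epsilon' = c_{\phi,\rho}(b,x) / c_{\phi,\rho}(x,b) .
\]
Apply Lemma \ref{lem:torus} to $\mc T = \mc H_\ab$ and put
$\mc H_1 = \mc H \times_{\mc T} \mc T_1 \in \mc C$. The projection $f : \mc H_1 \to \mc H$
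is admissible, $f(H_1) = \ker x$ and $\ker f^* = \langle x \rangle$. The element $b$ acts
on representations and on parameters of $H_1$ through $f^* y$ and the pinned automorphism
$(o,o_1)$. The map $LL_{H_1}$ commutes with this action.

Let $n$ be the order of $x$, let $V$ be the space of $\pi$ and normalize $T_x$ by
$T_x^n = 1$. By Clifford theory $\End_{\ker x}(V)$ is spanned by the powers of $T_x$. So
the eigenspaces $V_\lambda$ of $T_x$ afford the irreducible constituents $\pi_\lambda$ of
$\pi \circ f$. For $t \in H$ we have $T_x \, x(t) \pi(t) = \pi(t) T_x$, and
$T_b T_x = \epsilon T_x T_b$. Therefore $\epsilon^n = 1$,
$\pi(t) V_\lambda = V_{\lambda x(t)^{-1}}$ and $T_b V_\lambda = V_{\lambda \epsilon^{-1}}$.
Choose $t$ with $x(t) = \epsilon$. Then
\begin{equation}\label{eq:bt}
b \cdot \pi_\lambda \cong t \cdot \pi_\lambda .
\end{equation}
By (A2), $LL_{H_1}(\pi_\lambda) = (\phi_1,\rho_1)$, where $\phi_1 = {}^L f \circ \phi$ and
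$\rho_1$ contains $\rho$. By \eqref{eq:S}, $\cS_{\phi_1}/\cS_\phi \cong \langle x \rangle$.
This cyclic group fixes $\rho$, so $\rho_1$ is an extension of $\rho$. We may therefore
assume that $U$ restricts to $\rho_1$ on $\cS_{\phi_1}$. For lifts
$\tilde b, \tilde x \in \tilde\cS_\phi$ of $b,x$ we have
\[
U_{\tilde x} U_{\tilde b} = c_{\phi,\rho}(x,b) U_{\tilde x \tilde b}, \qquad
U_{\tilde b} U_{\tilde b^{-1} \tilde x \tilde b} = c_{\phi,\rho}(b,x) U_{\tilde x \tilde b} .
\]
Hence $\rho_1(\tilde b^{-1} \tilde x \tilde b) =
\epsilon' \, U_{\tilde b}^{-1} \rho_1(\tilde x) U_{\tilde b}$. In other words
$\tilde b \cdot \rho_1 \cong \rho_1 \otimes \kappa$, where $\kappa$ is the character of
$\cS_{\phi_1}/\cS_\phi$ with $\kappa(\tilde x) = \epsilon'$. Now \eqref{eq:bt} and (A3)
give $\rho_1 \otimes \kappa \cong \rho_1 \otimes \kappa_t$. Since $\rho_1$ is irreducible
on $\cS_\phi$, Schur's lemma forces $\kappa = \kappa_t$. Thus
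$\epsilon' = \kappa_t(\tilde x) = x(t) = \epsilon$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\mc K = \prod_{i \in I} \mc H_i \in \mc C$ have simply connected derived group. Let a
finite group $W$ act on $\mc K$ by pinned automorphisms that permute the factors. Suppose
for each $i$ that $\mc H_i$ is a torus, or that the stabilizer of $i$ acts on $\mc H_i$
through a group with cyclic Sylow subgroups. Then $c_\Pi = c_{LL_K(\Pi)}$ for every
$\Pi \in \Irr_\flat(K)$.
\end{lem}
\begin{proof}
Write $\Pi = \boxtimes_i (\pi_i,V_i)$, and let $B$ be its stabilizer in $X(K) \rtimes W$.
By (A1), $LL_K(\Pi) = (\psi,\boxtimes_i \rho_i)$ with $\psi = (\phi_i)_i$ and
$(\phi_i,\rho_i) = LL_{H_i}(\pi_i)$. For $b \in B$ choose isomorphisms
$T_{b,i} : V_{b^{-1} i} \to V_i$ from the $i$-th factor of $b \cdot \Pi$ to $\pi_i$. The
relations
\[
T_{a,i} T_{b,a^{-1} i} = c_i(a,b) T_{ab,i}
\]
define a 2-cocycle $(c_i)_i$ of $B$ with values in the permutation module $(\C^\times)^I$.
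We may take $T_b = \bigotimes_i T_{b,i}$, so $c_\Pi = \prod_i c_i$.

Similarly, conjugation by $\tilde b \in p^{-1}(B)$ carries
$(\cS_{\phi_{b^{-1} i}},\rho_{b^{-1} i})$ to $(\cS_{\phi_i},\rho_i)$. Choose operators
$U_{\tilde b,i}$ that realize this, with $U_{s \tilde b,i} = \rho_i(s_i) U_{\tilde b,i}$
for $s \in \cS_\psi$. They define a 2-cocycle $(c'_i)_i$ with values in the same module,
and $c_{LL_K(\Pi)} = \prod_i c'_i$.

On the stabilizer of $i$ in $B$, the cocycles $c_i$ and $c'_i$ represent the pullbacks of
$c_{\pi_i}$ and $c_{\phi_i,\rho_i}$. These classes agree by Proposition
\ref{prop:simple}, except that for a torus we use instead that both are trivial, as
$\pi_i$ and $\rho_i$ have dimension one. By Shapiro's lemma $(c_i)_i$ and $(c'_i)_i$ are
cohomologous. Now apply the product map $(\C^\times)^I \to \C^\times$.
\end{proof}

\begin{thm}\label{thm:cocycle}
Let $M$ be a standard Levi subgroup of $G$. There is a bijection
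$LL'_M : \Irr_\flat(M) \to \Phi^e_\flat(M)$ such that:
\enuma{
\item for every $\sigma$ there is a $t \in M_\ad$ with
$LL'_M(\sigma) = LL_M(t \cdot \sigma)$, and $LL'_M(\sigma)$ has the same Langlands
parameter as $LL_M(\sigma)$;
\item $LL'_M$ is $X(M) \rtimes W(M)$-equivariant;
\item $c_\sigma = c_{LL'_M(\sigma)}$ on the stabilizer of $\sigma$ in $X(M) \rtimes W(M)$.
}
If $G \to G_\ad$ is surjective, then $LL'_M = LL_M$.
\end{thm}
\begin{proof}
Write $W = W(M)$.

\emph{Step 1: auxiliary groups.} Let $\mc M_i$ be the $F$-simple factors of $\mc M_\ssc$,
and let $\mc T_i \subset \mc M_i$ be the tori of the pinnings. Following Vinberg we put
$\mc H_i = (\mc M_i \times \mc T_i)/Z(\mc M_i)$ and $\mc H = \prod_i \mc H_i$. Then
$\mc H_\der = \mc M_\ssc$, and $Z(\mc H) \cong \prod_i \mc T_i$ is an induced torus. Put
\[
\mc M' = \mc M \times_{\mc M_\ad} \mc H, \qquad \mc K = \mc H \times \mc M'_\ab .
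\]
The derived group of $\mc M'$ is $\mc M_\ssc$. The group $W$ acts on all these groups by
pinned automorphisms. The natural maps $r : \mc M' \to \mc M$ and $j : \mc M' \to \mc K$
are admissible and $W$-equivariant, and $j$ is injective. By Lemma \ref{lem:S3}, Lemma
\ref{lem:prod} applies to $\mc K$.

\emph{Step 2: reduction to $M'$.} The kernel of $r$ is the induced torus $Z(\mc H)$. So
$M' \to M$ is surjective. The dual torus of $Z(\mc H)$ has connected $\Gamma$-invariants,
so $Z(\check M')^\Gamma$ surjects onto these, and $r^* : X(M) \to X(M')$ is injective. Two
parameters for $M$ that become conjugate for $M'$ differ, up to conjugacy, by an element
of $\ker r^*$. Together with \eqref{eq:S} this shows that $r$ induces embeddings
$\Irr_\flat(M) \to \Irr_\flat(M')$ and $\Phi^e_2(M) \to \Phi^e_2(M')$. They are
$X(M) \rtimes W$-equivariant, they preserve obstruction classes, and by (A2) they
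intertwine $LL_M$ with $LL_{M'}$. The image of the first is a union of $M_\ad$-orbits.
So it suffices to prove the theorem for $M'$ and the group $\mc A = X(M') \rtimes W$.

\emph{Step 3: one orbit.} The map $j^* : X(K) \to X(M')$ is surjective, and its kernel $Y$
is the group of characters of $K/M'$. We use the following standard facts
\cite[\S 2]{GeKn}, \cite[\S 2]{Tad}. The restriction to $M'$ of a $\Pi \in \Irr_\flat(K)$
is a finite direct sum of members of $\Irr_\flat(M')$, which form one $K$-orbit. Every
member of $\Irr_\flat(M')$ occurs in this way, and it determines $\Pi$ up to twisting by
$Y$. Since $K \to M_\ad$ is surjective, the constituents of $\Pi$ form one $M_\ad$-orbit
$\Omega$.

Let $V$ be the space of $\Pi$, let $(\psi,\tau) = LL_K(\Pi)$ and let $B$ be the stabilizer
of $\Pi$ in $X(K) \rtimes W$. Put $B_0 = B \cap Y$. The stabilizer of $\Omega$ in $\mc A$
is $B/B_0$. By Lemma \ref{lem:prod} we can choose the operators $T_b$ for $\Pi$ and
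$U_{\tilde b}$ for $(\psi,\tau)$ with the same normalized cocycle $c$.

The finite abelian group $K / Z(K) M'$ acts on $\End_{M'}(V)$, and its nonzero eigenspaces
are the lines $\C T_y$ with $y \in B_0$. So $\End_{M'}(V) = \C[B_0,c]$, and the members of
$\Omega$ are the pairwise inequivalent representations
\[
\sigma_\xi = (V \otimes \xi^*)^{B_0}, \qquad \xi \in \Irr \, \C[B_0,c] .
\]
Put $\phi = {}^L j \circ \psi$. In this step and the next, $p$ is the map for $\psi$. By
\eqref{eq:S}, $\cS_\phi = p^{-1}(Y)$, and the stabilizer of $\tau$ in this group is
$p^{-1}(B_0)$. So the irreducible representations of $\cS_\phi$ that contain $\tau$ are
the pairwise inequivalent representations
\[
\rho_\xi = \mathrm{ind}_{p^{-1}(B_0)}^{\cS_\phi} (U \otimes \xi^*),
\qquad \xi \in \Irr \, \C[B_0,c] .
\]
By (A2), $LL_{M'}(\Omega)$ is the set of all $(\phi,\rho_\xi)$. We define
$LL'_{M'}(\sigma_\xi) = (\phi,\rho_\xi)$, so that (a) holds on $\Omega$.

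The group $B$ acts on $\Irr \, \C[B_0,c]$ by conjugation inside $\C[B,c]$. Because $T$ and
$U$ have the same cocycle, $T_b$ gives an isomorphism
$b \cdot \sigma_\xi \cong \sigma_{b\xi}$ and $U_{\tilde b}$ gives an isomorphism
$\tilde b \cdot \rho_\xi \cong \rho_{b\xi}$. Hence $LL'_{M'}$ is $B/B_0$-equivariant on
$\Omega$.

\emph{Step 4: the obstruction classes.} Let $B_\xi$ be the stabilizer of $\xi$ in $B$.
Then $B_\xi/B_0$ is the stabilizer in $\mc A$ of both $\sigma_\xi$ and $(\phi,\rho_\xi)$.
By Clifford theory $\xi$ extends to a projective representation $\tilde\xi$ of $B_\xi$
with cocycle $c \, \eta^{-1}$, where $\eta$ is inflated from a normalized cocycle of
$B_\xi/B_0$.

The projective representation $T \otimes \tilde\xi^*$ of $B_\xi$ has cocycle $\eta$. It
induces an $\eta$-projective action of $B_\xi/B_0$ on $(V \otimes \xi^*)^{B_0}$, in which
$b$ intertwines $b \cdot \sigma_\xi$ with $\sigma_\xi$. Thus $c_{\sigma_\xi} = \eta$.

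Likewise $U \otimes \tilde\xi^*$ is an $\eta$-projective representation of
$Q = p^{-1}(B_\xi)$. Induce it, as an $\eta$-projective representation, to $\cS_\phi Q$.
Since $Q \cap \cS_\phi = p^{-1}(B_0)$, the result restricts to $\rho_\xi$ on $\cS_\phi$.
Thus $c_{\phi,\rho_\xi} = \eta$, and (c) holds on $\Omega$.

\emph{Step 5: conclusion.} Choose one $\Omega$ in every $\mc A$-orbit of $M_\ad$-orbits,
and extend $LL'_{M'}$ by $\mc A$-equivariance. This is well-defined by Step 3. Properties
(a) and (c) are preserved by transport, and (a) together with injectivity on each orbit
shows that $LL'_{M'}$ is bijective.

Finally, $\mc M/Z(\mc G)$ is a Levi subgroup of $\mc G_\ad$, so its centre is an induced
torus. If $G \to G_\ad$ is surjective, it follows that $M \to M_\ad$ is surjective. Then
every $M_\ad$-orbit is a single point.
\end{proof}

\section{From a discrete to a general local Langlands correspondence}
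\label{sec:disc}

In this section $\flat = 2$. We consider the following condition.
\begin{enumerate}
\item[(P)] For every standard Levi subgroup $M$ and every unitary $\sigma \in \Irr_2(M)$
with Langlands parameter $\phi$, we have $\Sigma_\sigma = \Sigma_\phi$.
\end{enumerate}
It says that $\mu_\alpha(\sigma) = 0$ if and only if the L-function of $\phi$ on
$\check{\mf n}_\alpha$ has a pole at $0$. This is a small part of Langlands' conjecture
on Plancherel measures, for which see \cite{Sha}.

For $\nu \in \mf a_M^*$ let $\check\nu \in \check A$ be the element that corresponds to
$\chi_\nu$. It is hyperbolic, that is, semisimple with positive real eigenvalues. For a
parameter $\phi$ and a semisimple element $h$ that centralizes it, $\phi h$ denotes the
parameter obtained by multiplying $\phi(\Fr)$ by $h$.

For $M = G$ the group $W(M)$ is trivial, and from now on we take $LL'_G = LL_G$.

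\begin{thm}\label{thm:disc}
Let $G$ be quasi-split and let a functorial correspondence of type $\flat = 2$ be given.
\enuma{
\item Assume \textup{(P)}. Let $\sigma \in \Irr_2(M)$, unitary or not, and let
$LL'_M(\sigma) = (\phi,\rho)$. Then $\mf R_\sigma = \mf R_{\phi,\rho}$ as subgroups of
$W(M)$, and their 2-cocycles are cohomologous.
\item Assume \textup{(P)}. Then $LL_G$ extends to a bijection $\Irr(G) \to \Phi^e(G)$
which, for all $M$ and $\sigma$ as in \textup{(a)}, maps $\Irr_{M,\sigma}(G)$ onto
$\{\phi\} \times \Irr(\cS_\phi^G,\rho)$. It matches tempered representations with bounded
parameters, and essentially square-integrable representations with discrete parameters.
\item Conversely, suppose that $|\Irr_{M,\sigma}(L)| = |\Irr(\cS_\phi^L,\rho)|$ for all
unitary $\sigma \in \Irr_2(M)$ and all Levi subgroups $L \supset M$. Then \textup{(P)}
holds.
}
\end{thm}
\begin{proof}
(a) Write $\sigma = \sigma_0 \otimes \chi_\nu$ with $\sigma_0$ unitary. By (A1),
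$\phi = \phi_0 \check\nu$, where $\phi_0$ is the bounded parameter of $\sigma_0$. If
$\langle \alpha^\vee,\nu \rangle \neq 0$, then no eigenvalue of $\phi(\Fr)$ on
$\check{\mf n}_\alpha$ has absolute value one, so $\alpha \notin \Sigma_\phi$. Otherwise
$\check\nu$ acts trivially on $\check{\mf n}_\alpha$. With (P) for $\sigma_0$ we get
$\Sigma_\sigma = \Sigma_\phi$. By Theorem \ref{thm:cocycle}.b, $W_\sigma = W_{\phi,\rho}$.
Hence $\mf R_\sigma = \mf R_{\phi,\rho}$, and the cocycles are cohomologous by Theorem
\ref{thm:cocycle}.c.\\
(b) Theorem \ref{thm:an}.b, part (a) and Lemma \ref{lem:geo}.c give bijections
\[
\Irr_{M,\sigma}(G) \longleftrightarrow \Irr \, \C[\mf R_\sigma,c_\sigma]
\longleftrightarrow \Irr \, \C[\mf R_{\phi,\rho},c_{\phi,\rho}]
\longleftrightarrow \Irr(\cS_\phi^G,\rho) .
\]
The maps $LL'_M$ identify the index sets of the partitions in Theorem \ref{thm:an}.a and
Lemma \ref{lem:geo}.d. So these bijections, for one $\sigma$ in each $W(M)$-orbit, combine
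to a bijection $\Irr(G) \to \Phi^e(G)$. The last assertion follows from Theorem
\ref{thm:an}.a and (A1).\\
(c) Take $L = M_\alpha$. The group $N_L(M)/M$ has order at most two, and $\sigma$ and
$(\phi,\rho)$ have the same stabilizer in it. If this stabilizer is trivial, then $\alpha$
lies neither in $\Sigma_\sigma$ nor, by Lemma \ref{lem:geo}.b, in $\Sigma_\phi$. If it has
order two, then $|\Irr_{M,\sigma}(L)|$ is $1$ when $\alpha \in \Sigma_\sigma$ and $2$
otherwise. Likewise $|\Irr(\cS_\phi^L,\rho)|$ is $1$ when $\alpha \in \Sigma_\phi$ and $2$
otherwise.
\end{proof}

The Langlands parameter of every $\pi \in \Irr(G)$ in part (b) is independent of all
choices. Once the $LL'_M$ are fixed, the enhancements on $\Irr_{M,\sigma}(G)$ are
determined up to twisting by a character of $\mf R_\sigma$. This is the same ambiguity as
in \cite[Theorem 1.6]{ABPS1}.

\section{From a cuspidal to a general local Langlands correspondence}
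\label{sec:cusp}

Now $\flat = \cusp$. The role of the twisted group algebras is taken over by twisted
graded Hecke algebras. Let $W(\Sigma) \rtimes \mf R$ be a subgroup of $W(M)$, where
$\Sigma$ is a root system consisting of roots $\alpha$ and $\mf R$ preserves its positive
roots. For $\alpha \in \Sigma$ let $\ell_\alpha$ be a positive multiple of the linear form
$\alpha^\vee$ on $\mf a_M^*$, depending equivariantly on $\alpha$. Let $\natural$ be a
2-cocycle of $\mf R$. The algebra $\mathbb H(\Sigma,\ell,\mf R,\natural)$ is generated by
the polynomial functions $\xi$ on $\mf a_M^* \otimes \C$ and by the basis elements $N_w$
of $\C[W(\Sigma) \rtimes \mf R,\natural]$. The cross relations are
\[
N_{s_\alpha} \xi - {}^{s_\alpha}\xi N_{s_\alpha} = (\xi - {}^{s_\alpha}\xi)/\ell_\alpha
\quad (\alpha \text{ simple}), \qquad N_r \xi N_r^{-1} = {}^r \xi \quad (r \in \mf R) .
\]
We call an irreducible module \emph{real} if its weights lie in $\mf a_M^*$. We call it
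\emph{discrete} if it is essentially discrete series and $\Sigma$ has rank
$\dim \mf a_M^* - \dim \mf a_G^*$. Temperedness and discreteness depend only on the
weights.

Let $\sigma \in \Irr_\cusp(M)$ be unitary. For $\alpha \in \Sigma_\sigma$ define
$\ell_\alpha$ by requiring that the poles of
$\nu \mapsto \mu_\alpha(\sigma \otimes \chi_\nu)$ on $\mf a_M^*$ are given by
$\ell_\alpha(\nu) = \pm 1$.

Let $(\phi,\rho) \in \Phi^e_\cusp(M)$ be bounded. Put $J = Z_{\check G}(\phi(\bW_F))$, and
let $v \in \mathrm{Lie}(J)$ be the nilpotent element attached to $\phi|_{\SL_2(\C)}$. Let
$\Sigma'$ be the set of $\alpha$ such that a positive multiple of $\alpha^\vee$ is a
weight of $\check A$ in $\mathrm{Lie}(J)$, and let $\beta$ be the smallest such multiple.
Let $k_\alpha \geq 2$ be Lusztig's parameter \cite[2.10]{Lus}, the least integer $k$ with
$\mathrm{ad}(v)^{k-1} = 0$ on $\mathrm{Lie}(J) \cap \check{\mf n}_\alpha$. Define
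$\ell'_\alpha$ by requiring that $|\ell'_\alpha(\nu)| = 1$ exactly when
$\beta(\check\nu) = q^{\pm k_\alpha/2}$. Let $\mf R'$ be the stabilizer in $W_{\phi,\rho}$
of the positive elements of $\Sigma'$.

We use two known results. Part (a) is from \cite[Theorems B and C and \S 9]{Sol2}, and
part (b) is from \cite[\S 1 and \S 3.1]{AMS2}, with the parameter $\mathbf r$ specialized
to $\log(q)/2$.

\begin{thm}\label{thm:known} \
\enuma{
\item For a suitable positive system there is a 2-cocycle $\natural$ with the following
property. The real modules of $\mathbb H(\Sigma_\sigma,\ell,\mf R_\sigma,\natural)$ are in
bijection with the $\pi \in \Irr(G)$ that have cuspidal support
$(M,\sigma \otimes \chi_\nu)$ for some $\nu \in \mf a_M^*$. The central character of the
module is the orbit of $\nu$. Tempered modules correspond to tempered representations, and
discrete modules to essentially square-integrable ones.
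\item For any positive system there is a 2-cocycle $\natural'$ with the following
property. The real modules of $\mathbb H(\Sigma',\ell',\mf R',\natural')$ are in bijection
with the members of $\Phi^e(G)$ that have cuspidal support $(M,\phi\check\nu,\rho)$, in
the sense of \cite{AMS1}, for some $\nu \in \mf a_M^*$. The central character of the
module is the orbit of $\nu$. Tempered modules correspond to bounded parameters, and
discrete modules to discrete parameters.
}
\end{thm}

\begin{lem}\label{lem:natural}
The class of $\natural$ is $c_\sigma^{\pm 1}$ and that of $\natural'$ is
$c_{\phi,\rho}^{\pm 1}$.
\end{lem}
\begin{proof}
The signs only reflect conventions about left and right modules. In \cite{Sol2},
$\natural$ is the cocycle of a system of meromorphic families of $G$-maps
\[
\mc T_w(\chi) : I_P^G(\sigma \otimes \chi) \to I_P^G(\sigma \otimes w\chi)
\qquad (w \in W_\sigma),
\]
defined for unramified $\chi$ near $1$. The normalized intertwining operators $J_w(\chi)$
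of \cite[Theorem 2.1]{Art2} and \cite[\S 2]{Art3}, formed with the Tits lifts, are
families of the same kind. Unramified characters are trivial on the elements $t_\alpha$.
So the $J_w$ have a constant cocycle, whose class is $c_\sigma$ by Lemma \ref{lem:Tits}.

Since $I_P^G(\sigma \otimes \chi)$ is generically irreducible, $\mc T_w = f_w J_w$ for
germs $f_w$ of meromorphic functions at $\chi = 1$. The coboundary of $(f_w)$ is constant,
so $w \mapsto \mathrm{div}(f_w)$ is a 1-cocycle with values in the group of germs of
divisors. That group is a permutation module, so its $H^1$ vanishes. After multiplying
$(f_w)$ by the coboundary of a meromorphic germ, we may assume that every $f_w$ is
holomorphic and nonzero at $1$. Evaluation at the fixed point $\chi = 1$ shows that the
two constant cocycles are cohomologous.

The cocycle $\natural'$ is defined in \cite[\S 5]{AMS1} by composing isomorphisms between
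the cuspidal local system attached to $(v,\rho)$ and its conjugates under lifts of
$W_{\phi,\rho}$ to $J$. Take the lifts in the group $N$ from the proof of Lemma
\ref{lem:geo}. They fix $v$, and on the stalk at $v$ these isomorphisms are the operators
$U_{\tilde w}$, up to scalars. This gives the second claim.
\end{proof}

The analogue of (P) is the equality of the rank one data.
\begin{enumerate}
\item[(P$'$)] For every standard Levi subgroup $M$ and every unitary
$\sigma \in \Irr_\cusp(M)$ with Langlands parameter $\phi$, we have
$\Sigma_\sigma = \Sigma'$ and $\ell = \ell'$.
\end{enumerate}
Notice that $\Sigma'$ and $\ell'$ depend only on $\phi$.

\begin{thm}\label{thm:cusp}
Let $G$ be quasi-split and let a functorial correspondence of type $\flat = \cusp$ be
given, which satisfies \textup{(P$'$)}. Then $LL_G$ extends to a bijection
$\Irr(G) \to \Phi^e(G)$ such that:
\enuma{
\item representations with cuspidal support $(M,\sigma)$ correspond to enhanced parameters
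with cuspidal support $(M,LL'_M(\sigma))$;
\item tempered representations correspond to bounded parameters;
\item essentially square-integrable representations correspond to discrete parameters.
}
\end{thm}
\begin{proof}
The sets of representations in Theorem \ref{thm:known}.a partition $\Irr(G)$, as $M$ runs
through the Levi subgroups up to conjugacy and $\sigma$ through the unitary supercuspidal
representations up to $W(M)$. The sets in Theorem \ref{thm:known}.b partition $\Phi^e(G)$
in the same way. The maps $LL'_M$ identify the two index sets, and they send
$\sigma \otimes \chi_\nu$ to $(\phi\check\nu,\rho)$ if they send $\sigma$ to
$(\phi,\rho)$.

For such a pair $W_\sigma = W_{\phi,\rho}$. Use the same positive system on both sides. By
(P$'$) the data $(\Sigma_\sigma,\ell,\mf R_\sigma)$ and $(\Sigma',\ell',\mf R')$ coincide.
By Theorem \ref{thm:cocycle}.c and Lemma \ref{lem:natural}, $\natural'$ is cohomologous to
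$\natural$ or to $\natural^{-1}$. We may take these cocycles with values in the unit
circle. Then the two Hecke algebras are isomorphic, linearly in the first case and
antilinearly in the second, by a map that fixes the real polynomials on $\mf a_M^*$.
Either way we get a bijection between their real modules which preserves the weights.
Combine it with the two bijections of Theorem \ref{thm:known}.
\end{proof}

\section{Tempered correspondences for arbitrary reductive groups}
\label{sec:temp}

Now $F$ is any non-archimedean local field and $\mc G$ is any connected reductive
$F$-group. We use the finite form of ${}^L G$, and the sets $\Phi^e(G)$ and
$\Phi^e_\bdd(G)$ of \cite[\S 3]{ABPS1}. All that matters is that the group $\cS_\phi$ and
the relevance of $\phi$ depend only on $Z_{\check G}(\phi)$. By \emph{almost all} $t$ we
mean all $t \in \R$ outside a countable set.

The Langlands classification identifies $\Irr(G)$ with the set of conjugacy classes of
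triples $(L,\tau,\nu)$. Here $L$ is a Levi subgroup, $\tau \in \Irr(L)$ is tempered and
$\nu \in \mf a_L^*$ is orthogonal to no coroot of $(G,A_L)$. For the representation $\pi$
attached to such a triple, let $\pi_t$ be the parabolic induction of
$\tau \otimes \chi_\nu^{it}$ to $G$.

\begin{lem}\label{lem:ray1}
For almost all $t$, $\pi_t$ is irreducible and tempered. If $\pi_t \cong \pi'_t$ for
uncountably many $t$, then $\pi \cong \pi'$.
\end{lem}
\begin{proof}
Let $\tau$ be a summand of the representation induced from a unitary
$\sigma \in \Irr_2(M)$, with $M \subset L$. Central characters show that, for almost all
$t$, every $w \in W(M)$ which fixes $\sigma \otimes \chi_\nu^{it}$ also fixes $\nu$, and
hence comes from $L$. Then this representation has the same R-group in $L$ as in $G$. So
induction from $L$ to $G$ is an isomorphism on the commuting algebras. It therefore sends
the inequivalent summands on $L$ to inequivalent irreducible representations.

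Suppose that $\pi_t \cong \pi'_t$ for uncountably many $t$. By the uniqueness in Theorem
\ref{thm:an}.a, which holds for all $G$, we may assume that $M' = M$ and that one
$w \in W(M)$ sends $\sigma \otimes \chi_\nu^{it}$ to $\sigma' \otimes \chi_{\nu'}^{it}$
for uncountably many $t$. Then $w\nu = \nu'$ and $w\sigma \cong \sigma'$. After
conjugation $(L,\sigma,\nu) = (L',\sigma',\nu')$, and the first paragraph gives
$\tau \cong \tau'$.
\end{proof}

\begin{lem}\label{lem:ray2}
For $j = 1,2$ let $\phi_j$ be a bounded parameter and let $h_j \in Z_{\check G}(\phi_j)$
be hyperbolic. For almost all $t$, the following three subsets of $\check G$ coincide: the
elements that conjugate $(\phi_1,h_1)$ to $(\phi_2,h_2)$, those that conjugate
$\phi_1 h_1$ to $\phi_2 h_2$, and those that conjugate $\phi_1 h_1^{it}$ to
$\phi_2 h_2^{it}$.
\end{lem}
\begin{proof}
In a faithful representation of ${}^L G$, consider the finitely many pairs $(\zeta,a)$ of
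simultaneous eigenvalues of $(\phi_j(\Fr),h_j)$, for $j = 1,2$. They satisfy
$|\zeta| = 1$ and $a > 0$. The number $\zeta a$ determines $a$, and for almost all $t$ so
does $\zeta a^{it}$. Hence $h_j$ is a polynomial in $\phi_j(\Fr) h_j$, and also one in
$\phi_j(\Fr) h_j^{it}$, with polynomials that do not depend on $j$.
\end{proof}

Fargues and Scholze \cite[Theorem I.9.6]{FaSc} attach to every irreducible representation
a semisimple parameter, compatibly with twists and with parabolic induction. We transport
it to $\C$ by a fixed isomorphism $\overline{\Q}_\ell \cong \C$. A correspondence
\emph{lifts} theirs if this parameter is always the infinitesimal character
$w \mapsto \phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ of the assigned $\phi$.

\begin{thm}\label{thm:temp}
Let $LL^t : \Irr^t(G) \to \Phi^e_\bdd(G)$ be an injection, defined on the tempered
representations. Consider the condition
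\begin{enumerate}
\item[\textup{(T)}] for every triple $(L,\tau,\nu)$ there is a bounded parameter $\phi_0$
with image in ${}^L L$, such that $LL^t(\pi_t)$ has Langlands parameter
$\phi_0 \check\nu^{it}$ for almost all $t$.
\end{enumerate}
\enuma{
\item If \textup{(T)} holds, then $LL^t$ extends to an injection
$LL : \Irr(G) \to \Phi^e(G)$ which gives $\pi$ the Langlands parameter $\phi_0 \check\nu$.
\item If $LL^t$ lifts the Fargues--Scholze correspondence, then \textup{(T)} holds and
$LL$ lifts it as well.
}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem:ray2} the class of $\phi_0 \check\nu$ depends only on $\pi$, and for
almost all $t$ this parameter has the same centralizer as $\phi_0 \check\nu^{it}$. So it
is relevant, and $LL^t(\pi_t) = (\phi_0 \check\nu^{it},\rho_t)$ for a unique $\rho_t$ in
the finite set $\Irr(\cS_{\phi_0 \check\nu})$. Fix an ultrafilter $\mc U$ on $\R$ that
contains all cocountable sets. Let $\rho$ be the limit of $\rho_t$ along $\mc U$, and put
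$LL(\pi) = (\phi_0 \check\nu,\rho)$. For $\nu = 0$ this is $LL^t(\pi)$.

Suppose that $g \in \check G$ conjugates $LL(\pi)$ to $LL(\pi')$. By Lemma \ref{lem:ray2}
it conjugates $LL^t(\pi_t)$ to $LL^t(\pi'_t)$ for all $t$ in a member of $\mc U$. Such a
set is uncountable, so $\pi \cong \pi'$ by Lemma \ref{lem:ray1}.\\
(b) Write the Fargues--Scholze parameter of $\tau$ in polar form $\lambda_0 d$, with
$\lambda_0$ bounded and $d \in \check L$ hyperbolic \cite[\S 5]{SiZi}. That of $\pi_t$ is
$(\lambda_0 \check\nu^{it}) d$. Let $\psi_t$ be the bounded parameter of $LL^t(\pi_t)$. By
the uniqueness of polar forms we may conjugate it so that
$\psi_t|_{\bW_F} = \lambda_0 \check\nu^{it}$, and so that $\psi_t$ sends the element
$\mathrm{diag}(|\Fr|^{1/2},|\Fr|^{-1/2})$ of $\SL_2(\C)$ to $d$.

By Lemma \ref{lem:ray2}, for almost all $t$ the group $\psi_t(\SL_2(\C))$ lies in the
reductive group $C = Z_{\check G}(\lambda_0,\check\nu) \subset \check L$, which does not
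depend on $t$. Homomorphisms $\SL_2(\C) \to C$ that agree on the diagonal torus are
$C$-conjugate, by the theorem of Malcev and Kostant. Combining one of them with
$\lambda_0$, we obtain a parameter $\phi_0$ as in (T). The infinitesimal character of
$\phi_0 \check\nu$ is $\lambda_0 d \check\nu$, which is the Fargues--Scholze parameter of
$\pi$.
\end{proof}

The hypothesis of \cite[Theorem 4.2]{ABPS1} implies (T), because almost all $\pi_t$ are
well-defined twists of one another in the sense used there. It also prescribes the
enhancements of these twists, about which (T) says nothing. When $\rho_t$ is the same for
almost all $t$, the ultrafilter plays no role and the extension is canonical.

\begin{thebibliography}{ABPS2}

\bibitem[AbOh]{AbOh} N. Abe, K. Ohara, \emph{Supercuspidal blocks and the local Langlands
correspondence}, arXiv:2610.27924.

\bibitem[AdPr]{AdPr} J. Adler, D. Prasad, \emph{Multiplicity upon restriction to the
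derived subgroup}, Pacific J. Math. 301 (2019).

\bibitem[Art1]{Art1} J. Arthur, \emph{Unipotent automorphic representations: conjectures},
Ast\'erisque 171--172 (1989).

\bibitem[Art2]{Art2} J. Arthur, \emph{Intertwining operators and residues I},
J. Funct. Anal. 84 (1989).

\bibitem[Art3]{Art3} J. Arthur, \emph{On elliptic tempered characters}, Acta Math. 171
(1993).

\bibitem[Art4]{Art4} J. Arthur, \emph{On the transfer of distributions: weighted orbital
integrals}, Duke Math. J. 99 (1999).

\bibitem[ABPS1]{ABPS1} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, \emph{On the local
Langlands correspondence for non-tempered representations}, arXiv:1303.0828.

\bibitem[ABPS2]{ABPS2} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, \emph{Conjectures
about $p$-adic groups and their noncommutative geometry}, arXiv:1508.02837.

\bibitem[AMS1]{AMS1} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Generalizations of
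the Springer correspondence and cuspidal Langlands parameters}, Manuscripta Math. 157
(2018).

\bibitem[AMS2]{AMS2} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Affine Hecke algebras
for Langlands parameters}, arXiv:1701.03593.

\bibitem[AuXu]{AuXu} A.-M. Aubert, Y. Xu, \emph{Hecke algebras for $p$-adic reductive
groups and local Langlands correspondences for Bernstein blocks}, Adv. Math. 436 (2024).

\bibitem[BaGo]{BaGo} D. Ban, D. Goldberg, \emph{R-groups and parameters}, arXiv:1103.0043.

\bibitem[Bog]{Bog} F. Bogomolov, \emph{The Brauer group of quotient spaces by linear group
actions}, Math. USSR Izv. 30 (1988).

\bibitem[Bor]{Bor} A. Borel, \emph{Automorphic L-functions}, Proc. Sympos. Pure Math. 33.2
(1979).

\bibitem[Cho]{Cho} K. Choiy, \emph{On compatibility in restriction of Arthur's conjecture
for R-groups}, arXiv:2201.05087.

\bibitem[FaSc]{FaSc} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands
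correspondence}, arXiv:2102.13459.

\bibitem[GeKn]{GeKn} S. Gelbart, A. Knapp, \emph{L-indistinguishability and R groups for
the special linear group}, Adv. Math. 43 (1982).

\bibitem[Kal1]{Kal1} T. Kaletha, \emph{Genericity and contragredience in the local
Langlands correspondence}, Algebra Number Theory 7 (2013).

\bibitem[Kal2]{Kal2} T. Kaletha, \emph{On the local Langlands conjectures for disconnected
groups}, arXiv:2210.02519.

\bibitem[LaSh]{LaSh} R. Langlands, D. Shelstad, \emph{On the definition of transfer
factors}, Math. Ann. 278 (1987).

\bibitem[Lus]{Lus} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras I},
Publ. Math. IH\'ES 67 (1988).

\bibitem[Mis]{Mis} M. Mishra, \emph{Comparing $p$-adic representations and Langlands
parameters by reduction to depth zero}, arXiv:2611.40645.

\bibitem[Ree]{Ree} M. Reeder, \emph{Matrix coefficients and Iwahori--Hecke algebra
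representations}, and related work on the unramified principal series, as reported in
\cite[\S\S 5--6]{ABPS1}.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sha]{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel
measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

\bibitem[Sil]{Sil} A. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic
groups}, Proc. Amer. Math. Soc. 68 (1978); correction, ibid. 76 (1979).

\bibitem[SiZi]{SiZi} A. Silberger, E.-W. Zink, \emph{Langlands classification for
L-parameters}, arXiv:1407.6494.

\bibitem[Sol1]{Sol1} M. Solleveld, \emph{Langlands parameters, functoriality and Hecke
algebras}, Pacific J. Math. 304 (2020).

\bibitem[Sol2]{Sol2} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for
reductive $p$-adic groups}, J. Algebra 606 (2022); version with the 2023 appendix,
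arXiv:2005.07899.

\bibitem[SoXu]{SoXu} M. Solleveld, Y. Xu, \emph{Hecke algebras and local Langlands
correspondence for non-singular depth-zero representations}, preprint, 2024.

\bibitem[Spr]{Spr} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser,
1998.

\bibitem[Tad]{Tad} M. Tadi\'c, \emph{Notes on representations of non-archimedean
$\SL(n)$}, Pacific J. Math. 152 (1992).

\end{thebibliography}

\end{document}
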